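\documentclass[10pt]{amsart}
\usepackage{amssymb,amsmath,amsfonts,amsthm,enumerate}

\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defi}[thm]{Definition}
\newtheorem{problem}[thm]{Problem}

\newcommand{\N}{\mathbb N}
\newcommand{\Z}{\mathbb Z}
\newcommand{\R}{\mathbb R}
\newcommand{\cU}{\mathcal U}
\newcommand{\cC}{\mathcal C}
\newcommand{\eps}{\varepsilon}
\newcommand{\ii}{\mathrm i}
\newcommand{\Lip}{\mathrm{Lip}}
\newcommand{\cof}{\mathrm{cof}}
\newcommand{\ord}{\mathrm{ord}}
\newcommand{\Sz}{\mathrm{Sz}}
\newcommand{\BS}{\mathrm{BS}}
\DeclareMathOperator{\Lim}{Lim}
\newcommand{\tn}{{\vert\kern-0.25ex\vert\kern-0.25ex\vert}}

\begin{document}

\title[Quasi-reflexivity and nonlinear embeddings]{On quasi-reflexivity and nonlinear embeddings into asymptotically uniformly smooth spaces}
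\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove that a Banach space $X$ which coarse Lipschitz embeds into a quasi-reflexive asymptotically uniformly smooth space $Y$ is quasi-reflexive, and that $\dim (X^{**}/X)\leq CD^2\dim (Y^{**}/Y)$, where $D$ is the distortion and $C$ is universal. This strengthens a theorem of B.~M.~Braga and solves one of his problems. The same method shows that the quasi-reflexive asymptotic-$c_0$ spaces form a coarsely rigid class. In contrast, asymptotic uniform smoothness is not inherited: spaces of arbitrarily large countable Szlenk index coarse Lipschitz embed into reflexive asymptotically uniformly smooth spaces. This answers a question of G.~Godefroy, G.~Lancien and V.~Zizler in the negative.
\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}\label{SecIntro}

Suppose that a Banach space $X$ coarse Lipschitz embeds into an asymptotically uniformly smooth (AUS) space $Y$ (see Section \ref{SecPrelim} for the terminology). Without a further assumption this says very little about $X$, since $c_0$ is AUS and contains a Lipschitz copy of each separable metric space \cite{Aha74}. The situation changes when $Y$ is close to being reflexive. Write
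\[\ord(Y)=\dim(Y^{**}/Y),\]
so that $Y$ is \emph{quasi-reflexive} precisely when $\ord(Y)<\infty$.

The known results in this setting come from concentration on the Hamming graphs $([\N]^k,d_{\mathrm H})$, a technique introduced for reflexive targets by N.~Kalton and L.~Randrianarivony \cite{KR08}. G.~Lancien and M.~Raja \cite{LR18} proved that each quasi-reflexive $p$-AUS space $Y$ admits a constant $C$ such that, for every $k$ and every Lipschitz map $g:([\N]^k,d_{\mathrm H})\to Y$,
\begin{equation}\label{EqLR}
\|g(\bar n)-g(\bar m)\|\leq C\Lip(g)k^{1/p}\quad\text{for some } n_1<m_1<\ldots<n_k<m_k.
\end{equation}
It follows that any $X$ which coarse Lipschitz embeds into $Y$ has the alternating $p$-Banach-Saks property. B.~M.~Braga obtained the same property for all the even duals $X^{(2\ell)}$ (\cite{Bra18}, Theorem 1.1), and asked whether $X$ is in fact quasi-reflexive (\cite{Bra18}, Problem 8.4). The case of a reflexive target was already known: then $X$ is reflexive, by a theorem of F.~Baudier, N.~Kalton and G.~Lancien (\cite{BKL10}, Theorem 4.1).

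Later, R.~Causey \cite{Cau21} extended \eqref{EqLR} to quasi-reflexive spaces with upper $\ell_p$-tree estimates. A.~Fovelle \cite{Fov21} then showed that \eqref{EqLR} also holds in some spaces which are not quasi-reflexive, such as the $\ell_p$-sum $\ell_p(J_p)$ of copies of the James space $J_p$. Thus \eqref{EqLR} alone cannot settle Braga's problem. Our main result solves it, with a bound on the order.

\begin{thm}\label{ThmMain}
Let $Y$ be a quasi-reflexive AUSable Banach space. Every Banach space $X$ which coarse Lipschitz embeds into $Y$ is quasi-reflexive. Moreover, if the embedding has distortion at most $D$, then
\[\ord(X)\leq C_0D^2\,\ord(Y),\]
where $C_0$ is a universal constant.
\end{thm}

In particular, each $X^{(2\ell)}$ is the direct sum of $X$ and a finite dimensional space, so Theorem 1.1 of \cite{Bra18} reduces to the statement about $X$ itself. The improvement is strict. The space $\ell_p(J_p)$ satisfies \eqref{EqLR} and is isomorphic to its bidual, so it satisfies the conclusion of Braga's theorem. By Theorem \ref{ThmMain}, it does not coarse Lipschitz embed into any quasi-reflexive AUS space.

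Our argument also applies to maps which are far from being coarse Lipschitz embeddings. Below, $\rho_f$ is the compression modulus of $f$.

\begin{thm}\label{ThmCompression}
Let $f:X\to Y$ be a coarse map between Banach spaces. Assume that $Y$ is quasi-reflexive and that $X$ is not.
\begin{enumerate}[(i)]
\item If $Y$ is $p$-AUSable, where $p\in(1,\infty)$, then $\rho_f(t)=O(t^{2/(p+1)})$ as $t\to\infty$.
\item If $Y$ is asymptotic-$c_0$, then $\rho_f$ is bounded.
\end{enumerate}
\end{thm}

F.~Baudier, G.~Lancien, P.~Motakis and Th.~Schlumprecht proved that being reflexive and asymptotic-$c_0$ passes to coarsely embedded Banach spaces (\cite{BLMS21a}, Theorem A). For a quasi-reflexive asymptotic-$c_0$ target, the results of \cite{BLMS21a} and \cite{Fov21} show that the domain is asymptotic-$c_0$. Theorem \ref{ThmCompression} supplies the missing half of the corresponding rigidity statement.

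\begin{cor}\label{CorRigid}
An infinite dimensional Banach space which coarsely embeds into a quasi-reflexive asymptotic-$c_0$ space is quasi-reflexive and asymptotic-$c_0$.
\end{cor}

One may then hope to add ``and AUSable'' to the conclusion of Theorem \ref{ThmMain}. For reflexive $Y$, this is a question of G.~Godefroy, G.~Lancien and V.~Zizler (\cite{GLZ14}, Problem 2; see also \cite{Bra18}, Problem 1.3, and \cite{BLMS21b}, Problem 5.8). Braga gave a positive answer for weakly sequentially continuous embeddings of spaces with separable dual (\cite{Bra18}, Theorem 1.4). On the other hand, Fovelle \cite{Fov23} found spaces of arbitrarily large Szlenk index which satisfy the Kalton--Randrianarivony inequality, and she suggested one of them as a possible counterexample. We show that the answer is negative, using closely related tree spaces which appear in both \cite{Bra18} and \cite{Fov23}.

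\begin{thm}\label{ThmSzlenk}
Let $p\in(1,\infty)$ and let $\alpha$ be a countable ordinal. There are separable reflexive Banach spaces $X$ and $Y$ with unconditional bases such that $Y$ is $p$-AUS, $\Sz(X)>\alpha$, and $X$ coarse Lipschitz embeds into $Y$. In particular, a space which coarse Lipschitz embeds into a reflexive AUS space need not be AUSable.
\end{thm}

Here is the idea behind Theorem \ref{ThmMain}. To each direction $\xi$ in $X^{**}/X$ we attach a long oscillating sum $u_\xi$ of vectors of $X$, which is odd in $\xi$. A small shift of the indices hardly changes $u_\xi$, while a shift by half a period nearly turns it into $u_{-\xi}$. Up to a constant and a small error, $f(u_\xi)$ is encoded by a finite sequence $c(\xi)$ in $Y^{**}/Y$, and this sequence inherits the two approximate symmetries. As a result, $c(\xi)-c(-\xi)$ is essentially determined by a bounded number of Fourier coefficients. If $\ord(X)$ is large, the Borsuk--Ulam theorem provides a direction in which these coefficients essentially vanish. The map $f$ then brings $u_\xi$ and its shift by half a period close together, although they are far apart in $X$.

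Section \ref{SecPrelim} fixes the notation. Theorem \ref{ThmMain}, Theorem \ref{ThmCompression} and Corollary \ref{CorRigid} are proved in Section \ref{SecQR}. Section \ref{SecSzlenk}, which can be read independently of Section \ref{SecQR}, contains the proof of Theorem \ref{ThmSzlenk}. Some remaining questions are collected in Section \ref{SecProblems}.

\section{Preliminaries}\label{SecPrelim}

All Banach spaces are real. The closed unit ball and the unit sphere of $X$ are $B_X$ and $\partial B_X$, and $\cof(X)$ is the set of its closed subspaces of finite codimension. For a map $f:X\to Y$ and $t\geq0$, put
\begin{align*}
\omega_f(t)&=\sup\{\|f(x)-f(x')\|\mid \|x-x'\|\leq t\},\\
\rho_f(t)&=\inf\{\|f(x)-f(x')\|\mid \|x-x'\|\geq t\}.
\end{align*}
We call $f$ \emph{coarse} if $\omega_f$ takes finite values. In this case, subdividing segments gives $\omega_f(t)\leq \omega_f(1)(t+1)$. A coarse map with $\rho_f(t)\to\infty$ is a \emph{coarse embedding}. We call $f$ a \emph{coarse Lipschitz embedding of distortion at most $D$} if, after multiplying $f$ by a positive scalar, there is $b\geq0$ with $\rho_f(t)\geq t-b$ and $\omega_f(t)\leq Dt+b$ for all $t\geq0$.

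In \eqref{EqLR}, $[\N]^k$ is the set of increasing $k$-tuples and $d_{\mathrm H}$ counts the coordinates in which two tuples differ. The \emph{alternating $p$-Banach-Saks property} of $X$ means that, for some $C$, for every $(x_n)_n$ in $B_X$ and every $k$ there are $n_1<\ldots<n_k$ with $\|\sum_j(-1)^jx_{n_j}\|\leq Ck^{1/p}$. Throughout, $1/\infty=0$.

\subsection{Iterated limits}\label{SubLim}

Let $\cU$ be an ultrafilter on a set $I$. We work with bounded functions of $\bar\imath=(i_j)_{j\in\Z}\in I^\Z$ which depend on finitely many coordinates. If such a function $\varphi$ takes values in a finite dimensional space and depends only on $i_k,\ldots,i_l$, let
\[\Lim\varphi=\lim_{i_k,\cU}\ \lim_{i_{k+1},\cU}\ldots\lim_{i_l,\cU}\varphi(\bar\imath).\]
This does not change when the interval $\{k,\ldots,l\}$ is enlarged, and it is the limit along a single ultrafilter on $I^{l-k+1}$. For $h\in\Z$ and any function $g$ on $I^\Z$, define its shift by
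\[g^{[h]}(\bar\imath)=g((i_{j+h})_{j\in\Z}).\]
Then $\Lim\varphi^{[h]}=\Lim\varphi$. A function on $I^n$ is regarded as a function of $i_0,\ldots,i_{n-1}$.

Say that $\cU$ is \emph{rich for $X$} if each $z\in X^{**}$ is the weak$^*$ limit along $\cU$ of a family $(x_i)_{i\in I}$ in $\|z\|B_X$. Given $X$ and $Y$, there is an ultrafilter which is rich for both. Indeed, let $I$ be the directed set of pairs of weak$^*$ neighborhoods of zero in $X^{**}$ and $Y^{**}$, let $\cU$ contain all tails of $I$, and apply Goldstine's theorem.

\subsection{Asymptotic smoothness}

The modulus of asymptotic uniform smoothness of an infinite dimensional space $Y$ is
\[\overline\rho_Y(t)=\sup_{y\in\partial B_Y}\ \inf_{Z\in\cof(Y)}\ \sup_{z\in B_Z}\|y+tz\|-1.\]
The space is \emph{AUS} if $\overline\rho_Y(t)=o(t)$ as $t\to0$, and \emph{$p$-AUS} if $\overline\rho_Y(t)\leq ct^p$ for some $c$ and all $t\geq0$. It is \emph{AUSable}, respectively \emph{$p$-AUSable}, if this holds for an equivalent norm. An AUSable space is $p$-AUSable for some $p\in(1,\infty)$ (\cite{KOS99}; \cite{Raj13}, Theorem 1.2). The space $Y$ is \emph{asymptotic-$c_0$} if there is $c$ such that, for every $n$,
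\begin{equation}\label{EqAsc0}
\exists Y_0\in\cof(Y)\ \forall y_0\in B_{Y_0}\ldots\exists Y_{n-1}\in\cof(Y)\ \forall y_{n-1}\in B_{Y_{n-1}}\quad\Big\|\sum_{j<n}y_j\Big\|\leq c.
\end{equation}

We use these notions only through the following ultrafilter version of the tree-$p$-Banach-Saks property of \cite{Bra18} (compare also \cite{Cau21}). It is invariant under isomorphisms.

\begin{defi}
Let $p\in(1,\infty]$. A Banach space $Y$ has $\BS(p)$ if there is $C$ with the following property. Whenever $\cU$ is an ultrafilter on a set $I$, and $d_j:I^{j+1}\to B_Y$, $0\leq j<n$, are such that $(d_j(i_0,\ldots,i_j))_{i_j\in I}$ is weakly null along $\cU$ for all $j$ and all $i_0,\ldots,i_{j-1}$, we have
\[\Lim\Big\|\sum_{j<n}d_j\Big\|\leq Cn^{1/p}.\]
\end{defi}

The next fact is standard, and we include the short argument.

\begin{lemma}\label{LemBS}
For $p\in(1,\infty)$, $p$-AUSable spaces have $\BS(p)$. Asymptotic-$c_0$ spaces have $\BS(\infty)$.
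\end{lemma}

\begin{proof}
If $(y_i)_i$ in $B_Y$ is weakly null along $\cU$, then $\lim_{i,\cU}\mathrm{dist}(y_i,B_Z)=0$ for each $Z\in\cof(Y)$. Suppose that $\overline\rho_Y(t)\leq ct^p$, with $c\geq1$. For $\|y\|\geq1$, convexity of $s\mapsto(1+cs)^p$ on $[0,1]$ gives
\[\lim_{i,\cU}\|y+y_i\|^p\leq\|y\|^p(1+c\|y\|^{-p})^p\leq\|y\|^p+(1+c)^p.\]
For $\|y\|<1$, the left hand side is at most $2^p\leq(1+c)^p$. Applying this $n$ times, starting with the innermost limit, we get $\BS(p)$ with $C=1+c$.

Now assume \eqref{EqAsc0}, and suppose that $\Lim\|\sum_jd_j\|>c+1$. Choose $i_0,\ldots,i_{n-1}$ one after the other so that the iterated limit in the remaining variables stays above $c+1$, and so that $d_j(i_0,\ldots,i_j)$ is within $1/n$ of some $y_j\in B_{Y_j}$. Here $Y_j$ is the subspace which \eqref{EqAsc0} assigns to $y_0,\ldots,y_{j-1}$. Then $\|\sum_jy_j\|>c$, a contradiction.
\end{proof}

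\subsection{The Szlenk index}

For a weak$^*$ compact set $H\subset X^*$ and $\eps>0$, let $s_\eps(H)$ consist of the points of $H$ all of whose relative weak$^*$ neighborhoods have diameter greater than $\eps$. Iterate this operation transfinitely, taking intersections at limit ordinals. The \emph{Szlenk index} $\Sz(X)$ is the supremum over $\eps>0$ of the least $\gamma$ with $s^\gamma_\eps(B_{X^*})=\emptyset$ (it is $\infty$ if, for some $\eps$, there is no such $\gamma$). A separable space is AUSable if and only if $\Sz(X)\leq\omega$ \cite{KOS99}.

\section{Coarse geometry and quasi-reflexivity}\label{SecQR}

All the positive results of the introduction come from a single inequality.

\begin{thm}\label{ThmIneq}
Let $p\in(1,\infty]$ and let $Y$ be a quasi-reflexive space with $\BS(p)$. There is a constant $C_Y$ with the following property. Let $K\geq1$ be an integer, let $X$ be a Banach space with $\ord(X)>8K^2\ord(Y)$, and let $f:X\to Y$ satisfy $\omega_f(t)\leq Lt+b$ for all $t\geq0$, where $L>0$ and $b\geq0$. Then
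\[\rho_f(r)\leq 6000\,\frac{Lr}{K}+C_Y(L+b)(Kr)^{1/p}\quad\text{for all }r\geq K.\]
\end{thm}

The next three subsections prepare its proof.

\subsection{Maps into quasi-reflexive spaces}\label{SubSemi}

Let $\cU$ be an ultrafilter on $I$, let $Z$ be a Banach space and let $E$ be a finite dimensional space. Consider uniformly bounded linear maps $R_i:E\to Z^{**}$, $i\in I$, such that $(R_ie)_i$ is weak$^*$ null along $\cU$ for every $e\in E$. For a finitely supported sequence $c=(c_j)_{j\in\Z}$ in $E$, set
\[(Rc)(\bar\imath)=\sum_jR_{i_j}c_j\quad\text{and}\quad\tn c\tn=\Lim\|Rc\|.\]
We call $\tn\cdot\tn$ the \emph{seminorm associated to} $(R_i)_i$. It is a spreading model construction in the sense of Brunel and Sucheston.

Let $(\tau c)_j=c_{j-1}$, so that $R(\tau^hc)=(Rc)^{[h]}$. Identify $E^n$ with the sequences supported in $\{0,\ldots,n-1\}$, and let $\sigma$ be the cyclic shift of $E^n$, i.e., $(\sigma c)_j=c_{(j-1)\bmod n}$.

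\begin{lemma}\label{LemSemi}
For every finitely supported $c$, the following hold.
\begin{enumerate}[(i)]
\item $\tn\tau c\tn=\tn c\tn$, and $\tn c1_{(-\infty,l]}\tn\leq\tn c\tn$ for all $l\in\Z$.
\item $\tn c\tn\leq2\Lim\|z+Rc\|$ for all $z\in Z^{**}$.
\item If $c\in E^n$, then $\tn\sigma^hc\tn\leq3\tn c\tn$ for all $h\in\Z$, and
\[\tn\sigma^hc-\eps c\tn\leq3\tn\tau^hc-\eps c\tn\quad\text{for }|h|\leq n\text{ and }\eps=\pm1.\]
\end{enumerate}
\end{lemma}

\begin{proof}
The equality in (i) is the shift invariance of $\Lim$. Since the norm of $Z^{**}$ is weak$^*$ lower semicontinuous, $\|z\|\leq\lim_{i,\cU}\|z+R_ie\|$ for all $z\in Z^{**}$ and $e\in E$. Applying this repeatedly to the innermost limit gives the inequality in (i). It also gives $\|z\|\leq\Lim\|z+Rc\|$, which implies (ii).

For (iii), let $w$ be supported in $[0,2n)$ or in $[-n,n)$, and define $\Pi w\in E^n$ by $(\Pi w)_j=\sum_kw_{j+kn}$. Then $\Pi w$ is a translate of an initial part of $w$ plus a translate of the remaining part. By (i), $\tn\Pi w\tn\leq\tn w\tn+2\tn w\tn$. For $|h|\leq n$, apply this to $w=\tau^hc$ and to $w=\tau^hc-\eps c$. Finally, $\sigma^h$ depends only on $h$ modulo $n$.
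\end{proof}

Now let $Y$ be quasi-reflexive and let $\cU$ be rich for $Y$. Fix a decomposition $Y^{**}=Y\oplus E$, and let $Q$ be the projection onto $E$ with kernel $Y$. Approximating the vectors of a fixed basis of $E$, we obtain linear maps $S_i:E\to Y$ such that $S_ie\to e$ weak$^*$ along $\cU$ for all $e\in E$. Put
\begin{equation}\label{EqR}
R_ie=S_ie-e.
\end{equation}
Then $\sup_i\|R_i\|\leq B$, where $B$ does not depend on $I$ or $\cU$.

The proof of the next lemma uses the decomposition by successive weak$^*$ limits of \cite{KR08} and \cite{LR18}. In \cite{LR18}, the finite dimensional component is cancelled by interlacing. We keep track of it instead.

\begin{lemma}\label{LemLinear}
Assume moreover that $Y$ has $\BS(p)$. There is $A\geq1$, independent of $I$, $\cU$ and $n$, with the following property. Let $\delta>0$, and let $g:I^n\to Y$ change by at most $\delta$ in norm when one variable is changed. Then there are $y\in Y^{**}$ and $c\in E^n$ such that
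\[\Lim\|g-y-Rc\|\leq A\delta n^{1/p}.\]
\end{lemma}

\begin{proof}
The map $g$ is bounded. Let $g_{n-1}=g$ and, for $j=n-1,\ldots,0$, let $g_{j-1}$ be the weak$^*$ limit of $g_j$ along $\cU$ in the variable $i_j$. Thus $g_j$ depends on $i_0,\ldots,i_j$, and $y=g_{-1}$ is a vector of $Y^{**}$. By weak$^*$ lower semicontinuity, each $g_j$ changes by at most $\delta$ when one variable is changed, and $h_j=g_j-g_{j-1}$ satisfies $\|h_j\|\leq\delta$. Also, $h_j$ is weak$^*$ null in $i_j$. Define
\[d_j=h_j+R_{i_j}Qh_j=(h_j-Qh_j)+S_{i_j}Qh_j.\]
The second expression shows that $d_j$ takes values in $Y$, and the first that $\|d_j\|\leq(1+B\|Q\|)\delta$.

Fix $i_0,\ldots,i_{j-1}$. Since $E$ is finite dimensional, $Qh_j$ converges in norm in the variable $i_j$, and so $R_{i_j}Qh_j$ is weak$^*$ null. Hence $d_j$ is weak$^*$ null in $i_j$, which means that it is weakly null in $Y$.

Let $c_j=-\Lim Qh_j\in E$, so that $\Lim\|Qh_j+c_j\|=0$. We have
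\[g-y-Rc=\sum_{j<n}d_j-\sum_{j<n}R_{i_j}(Qh_j+c_j).\]
The norm of the last sum has iterated limit zero, and $\BS(p)$ bounds the first sum.
\end{proof}

\subsection{An oscillating sequence}

In this subsection, $N$ and $M$ are positive multiples of $4$, $n=2NM$, and $\theta_j=2\pi j/n$. Define $a\in\R^n$ by
\begin{equation}\label{EqA}
a_j=\sin(\theta_j)\cos(N\theta_j)=\tfrac12\sin((N+1)\theta_j)-\tfrac12\sin((N-1)\theta_j),\quad 0\leq j<n.
\end{equation}
Notice that $|a_j|\leq1$ and $\sum_ja_j=0$.

\begin{lemma}\label{LemOsc}
Let $(x_i)_{i\in I}$ in $B_X$ converge weak$^*$ along $\cU$ to $z\in X^{**}$, where $\mathrm{dist}(z,X)\geq1/2$. Let $\tn\cdot\tn$ be the seminorm associated to the maps $t\in\R\mapsto t(x_i-z)$. Then $\tn a\tn\geq M/16$ and
\[\tn\tau^{kM+l}a-(-1)^ka\tn\leq240\Big(\frac{|k|}{N}+\frac{|l|}{M}\Big)\tn a\tn\quad\text{for all }k,l\in\Z.\]
\end{lemma}

\begin{proof}
Using Lemma \ref{LemSemi}(i) and passing to the quotient $X^{**}/X$, we get $\tn a\tn\geq\frac12|\sum_{j\leq l}a_j|$ for every $l$. If $|j-n/4|\leq M/4$, then $|\theta_j-\pi/2|\leq\pi/(4N)$. Since $4$ divides $N$, both $\sin(\theta_j)$ and $\cos(N\theta_j)$ are then at least $1/\sqrt2$. So the sum of $a_j$ over this interval is at least $M/4$, and some initial sum has modulus at least $M/8$. Thus $\tn a\tn\geq M/16$.

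For $q\in\{N-1,N+1\}$ and $\phi\in\R$, define $w^{q,\phi}\in\R^n$ by $w^{q,\phi}_j=\frac12\sin(q\theta_j+\phi)$. None of $2$, $2N-2$, $2N$, $2N+2$ is divisible by $n$. Hence orthogonality of characters gives
\[w^{q,\phi}=\pm\frac2n\sum_{h=0}^{n-1}\cos(q\theta_h+\phi)\,\sigma^ha,\]
and $\tn w^{q,\phi}\tn\leq6\tn a\tn$ by Lemma \ref{LemSemi}(iii). For $\eps=\pm1$, the vector $\sigma^hw^{q,0}-\eps w^{q,0}$ equals $|e^{\ii q\theta_h}-\eps|\,w^{q,\phi}$ for a suitable $\phi$. Therefore
\[\tn\sigma^ha-\eps a\tn\leq6\tn a\tn\sum_{q=N\pm1}|e^{\ii q\theta_h}-\eps|.\]
Since $2N\theta_1=2\pi/M$ and $(N\pm1)\theta_M=\pi\pm\pi/N$, we obtain
\[\tn\sigma a-a\tn\leq\frac{12\pi}{M}\tn a\tn\quad\text{and}\quad\tn\sigma^Ma+a\tn\leq\frac{12\pi}{N}\tn a\tn.\]

For $1\leq h\leq M$, the sequences $\tau^ha$ and $\sigma^ha$ differ only in the placement of the last $h$ entries of $a$, each of which has modulus at most $2\pi M/n=\pi/N$. As $\|x_i-z\|\leq2$,
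\[\tn\tau^ha-\sigma^ha\tn\leq\frac{4\pi h}{N}\leq\frac{64\pi h}{NM}\tn a\tn.\]
Since $76\pi<240$, it follows that $\tn\tau a-a\tn\leq240\tn a\tn/M$ and $\tn\tau^Ma+a\tn\leq240\tn a\tn/N$. The general estimate follows by telescoping, because $\tau$ preserves the seminorm.
\end{proof}

The next lemma produces an average of signed shifts whose rank does not depend on $n$. The weights are discrete Jackson kernels.

\begin{lemma}\label{LemKernel}
Let $1\leq K\leq\min\{N,M\}$ be an integer. There are probability vectors $\mu$ on $\Z\cap(-N,N]$ and $\nu$ on $\Z\cap(-n/2,n/2]$ such that
\[\sum_{k,l}\mu(k)\nu(l)\Big(\frac{|k|}{N}+\frac{|l|}{M}\Big)\leq\frac2K,\]
and such that, for each finite dimensional $E$, the operator
\[\Lambda=\sum_{k,l}\mu(k)\nu(l)(-1)^k\sigma^{kM+l}\]
on $E^n$ has rank at most $8K^2\dim E$.
\end{lemma}

\begin{proof}
Let $m$ and $J$ be positive integers with $2J\leq m$. Put $w_q=\max\{J-|q|,0\}$ and
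\[\kappa(l)=\frac{\big|\sum_qw_qe^{2\pi\ii ql/m}\big|^2}{m\sum_qw_q^2},\quad l\in\Z\cap(-m/2,m/2].\]
By Parseval's identity, $\kappa$ is a probability vector and
\[\sum_l\kappa(l)|1-e^{2\pi\ii l/m}|^2=\frac{\sum_q(w_q-w_{q-1})^2}{\sum_qw_q^2}=\frac{2J}{(2J^3+J)/3}\leq\frac3{J^2}.\]
Since $|1-e^{2\pi\ii l/m}|\geq4|l|/m$, the Cauchy--Schwarz inequality yields $\sum_l\kappa(l)|l|\leq m/(2J)$. Moreover, $\hat\kappa(q)=\sum_l\kappa(l)e^{-2\pi\ii ql/m}$ vanishes unless $q$ is congruent modulo $m$ to an integer in $(-2J,2J)$.

Let $\mu$ correspond to $(m,J)=(2N,K)$, and $\nu$ to $(m,J)=(n,KN)$. Their first absolute moments are at most $N/K$ and $M/K$, which gives the first assertion.

It suffices to compute the rank for $E=\R$, and we may complexify. The character $j\mapsto e^{2\pi\ii qj/n}$ is an eigenvector of $\Lambda$ with eigenvalue $\hat\mu(q+N)\hat\nu(q)$. If this is nonzero, then $q$ can be chosen in $(-2KN,2KN)$, and it lies in one of at most $4K$ residue classes modulo $2N$. Each class meets this interval in at most $2K$ points. So at most $8K^2$ characters have a nonzero eigenvalue.
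\end{proof}

\subsection{Odd maps}

We use the Borsuk--Ulam theorem in the following form: a continuous odd map from the unit sphere of a $d$-dimensional normed space into a space of dimension less than $d$ has a zero. Its use for comparing dimensions is classical in the theory of widths (see \cite{Pin85}). Since our maps need not be continuous, we first have to smooth them.

\begin{lemma}\label{LemOdd}
Let $G$ be a finite dimensional normed space and let $v$ be an odd map from $\partial B_G$ into a seminormed space. Assume that, for some $\gamma>0$, we have $\|v(\xi)-v(\xi')\|\leq\eta$ whenever $\|\xi-\xi'\|<\gamma$. Then there are finitely many $\xi_l\in\partial B_G$ and continuous odd functions $\psi_l:\partial B_G\to\R$ such that
\[\sum_l|\psi_l(\xi)|\leq1\quad\text{and}\quad\Big\|v(\xi)-\sum_l\psi_l(\xi)v(\xi_l)\Big\|\leq\eta\quad\text{for all }\xi\in\partial B_G.\]
\end{lemma}

\begin{proof}
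Cover $\partial B_G$ by finitely many open balls of radius $\gamma$ with centers $\xi_l\in\partial B_G$, and take a subordinate partition of unity $(\varphi_l)_l$. The map $\sum_l\varphi_l(\cdot)v(\xi_l)$ is within $\eta$ of $v$. As $v$ is odd, so is the odd part of this map. Hence $\psi_l(\xi)=(\varphi_l(\xi)-\varphi_l(-\xi))/2$ works.
\end{proof}

\subsection{The main inequality and its consequences}

\begin{proof}[Proof of Theorem \ref{ThmIneq}]
Let $\cU$ be an ultrafilter on a set $I$ which is rich for $X$ and for $Y$. Let $E$ and $(R_i)_i$ be as in \eqref{EqR}, let $\tn\cdot\tn$ be the associated seminorm, and let $A$ be given by Lemma \ref{LemLinear}. Fix $r\geq K$ and put
\[N=256K,\quad M=32\lceil r\rceil,\quad n=2NM\leq2^{15}Kr,\quad\eta=A(L+b)n^{1/p}.\]
Notice that $\eta\geq L+b$. Let $a$ be given by \eqref{EqA}, and let $\Lambda:E^n\to E^n$ be given by Lemma \ref{LemKernel}. Choose a subspace $G\subset X^{**}/X$ of dimension $8K^2\dim E+1$.

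\medskip\noindent\emph{Step 1: an odd family of maps into $X$.}
Apply Lemma \ref{LemOdd} to the inclusion $\partial B_G\to G$, with both parameters equal to $1/4$, to obtain $(\xi_l)_l$ and $(\psi_l)_l$. Pick $z_l\in B_{X^{**}}$ whose class in $X^{**}/X$ is $\frac34\xi_l$, and families $(x_{l,i})_i$ in $B_X$ converging weak$^*$ to $z_l$ along $\cU$. For $\xi\in\partial B_G$, let
\[z(\xi)=\sum_l\psi_l(\xi)z_l\quad\text{and}\quad x_i(\xi)=\sum_l\psi_l(\xi)x_{l,i}\in B_X.\]
Then $x_i(\xi)\to z(\xi)$ weak$^*$ along $\cU$, and $\mathrm{dist}(z(\xi),X)\geq9/16$. So Lemma \ref{LemOsc} applies to the corresponding seminorm, which we denote by $\tn\cdot\tn_\xi$.

As $\sum_ja_j=0$, we have $\tn a\tn_\xi=\Lim\|\sum_ja_jx_{i_j}(\xi)\|$. The maps $x_i(\cdot)$ are odd and equicontinuous, so this is an even continuous function of $\xi$. It is bounded below by $M/16\geq2r$. Define $u_\xi:I^n\to X$ by
\[u_\xi(\bar\imath)=\frac{r}{\tn a\tn_\xi}\sum_{j<n}a_jx_{i_j}(\xi).\]
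Then $u_{-\xi}=-u_\xi$, and $\xi\mapsto u_\xi$ is uniformly continuous for the supremum norm. Changing one variable changes $u_\xi$ by at most $1$. For $h\in\Z$ and $\eps=\pm1$,
\[\Lim\|u_\xi^{[h]}-u_{\eps\xi}\|=r\,\frac{\tn\tau^ha-\eps a\tn_\xi}{\tn a\tn_\xi}.\]
Hence Lemma \ref{LemOsc} gives, for all $k,l\in\Z$,
\begin{equation}\label{EqClose}
\Lim\|u_\xi^{[kM+l]}-u_{(-1)^k\xi}\|\leq240r\Big(\frac{|k|}N+\frac{|l|}M\Big),
\end{equation}
and also
\begin{equation}\label{EqFar}
\Lim\|u_\xi^{[M]}-u_\xi\|\geq2r-\frac{240r}{N}>r.
\end{equation}

\medskip\noindent\emph{Step 2: passing to sequences in $E$.}
For each $\xi\in\partial B_G$, apply Lemma \ref{LemLinear} to $f\circ u_\xi$ with $\delta=L+b$. We get $y(\xi)\in Y^{**}$ and $c(\xi)\in E^n$. By the shift invariance of $\Lim$,
\begin{equation}\label{EqApprox}
\Lim\|f\circ u_\xi^{[h]}-y(\xi)-R(\tau^hc(\xi))\|\leq\eta\quad\text{for all }h\in\Z.
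\end{equation}
Lemma \ref{LemSemi}(ii), with $z=y(\xi)-y(\xi')$, now shows that
\begin{equation}\label{EqTransfer}
\tn\tau^hc(\xi)-c(\xi')\tn\leq2\big(L\Lim\|u_\xi^{[h]}-u_{\xi'}\|+b+2\eta\big)
\end{equation}
for all $\xi,\xi'\in\partial B_G$ and $h\in\Z$. Together with \eqref{EqClose}, this gives
\begin{equation}\label{EqShiftC}
\tn\tau^{kM+l}c(\xi)-c((-1)^k\xi)\tn\leq480Lr\Big(\frac{|k|}N+\frac{|l|}M\Big)+6\eta.
\end{equation}

Let $v(\xi)=c(\xi)-c(-\xi)$. By \eqref{EqFar}, the set where $\|u_\xi^{[M]}-u_\xi\|\geq r$ belongs to the ultrafilter which defines $\Lim$. We use \eqref{EqApprox} with $h=M$ and $h=0$, so that $y(\xi)$ cancels, and then \eqref{EqShiftC} with $k=1$ and $l=0$. This yields, for every $\xi\in\partial B_G$,
\begin{equation}\label{EqLower}
\begin{aligned}
\rho_f(r)&\leq\Lim\|f\circ u_\xi^{[M]}-f\circ u_\xi\|\leq\tn\tau^Mc(\xi)-c(\xi)\tn+2\eta\\
&\leq\tn v(\xi)\tn+\frac{2Lr}{K}+8\eta.
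\end{aligned}
\end{equation}

\medskip\noindent\emph{Step 3: a direction in which $v$ is small.}
Applying \eqref{EqShiftC} to $\xi$ and to $-\xi$, we get
\[\tn\tau^{kM+l}v(\xi)-(-1)^kv(\xi)\tn\leq960Lr\Big(\frac{|k|}N+\frac{|l|}M\Big)+12\eta.\]
All the shifts which occur in $\Lambda$ satisfy $|kM+l|\leq n$. So Lemma \ref{LemSemi}(iii) and Lemma \ref{LemKernel} imply that
\begin{equation}\label{EqLambda}
\tn\Lambda v(\xi)-v(\xi)\tn\leq5760\,\frac{Lr}{K}+36\eta\quad\text{for all }\xi\in\partial B_G.
\end{equation}

There is $\gamma>0$ such that $\sup_{\bar\imath}\|u_\xi(\bar\imath)-u_{\xi'}(\bar\imath)\|\leq1$ whenever $\|\xi-\xi'\|<\gamma$. For such pairs, \eqref{EqTransfer} gives $\tn c(\xi)-c(\xi')\tn\leq6\eta$, and hence $\tn v(\xi)-v(\xi')\tn\leq12\eta$. By Lemma \ref{LemOdd}, there is an odd map $w:\partial B_G\to E^n$, continuous for the usual topology of $E^n$, such that $\tn v(\xi)-w(\xi)\tn\leq12\eta$ for all $\xi$.

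The rank of $\Lambda$ is less than $\dim G$. By the Borsuk--Ulam theorem, $\Lambda w(\xi)=0$ for some $\xi\in\partial B_G$. For this $\xi$, Lemma \ref{LemSemi}(iii) gives
\[\tn\Lambda v(\xi)\tn=\tn\Lambda(v(\xi)-w(\xi))\tn\leq36\eta.\]
Combining this with \eqref{EqLambda} and \eqref{EqLower}, we conclude that
\[\rho_f(r)\leq5762\,\frac{Lr}{K}+80\eta.\]
The theorem follows with $C_Y=80\cdot2^{15}A$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{ThmMain}]
By Lemma \ref{LemBS}, $Y$ has $\BS(p)$ for some $p\in(1,\infty)$, in its given norm. We may assume that $X\neq\{0\}$, so $D\geq1$. Let $f:X\to Y$ satisfy $\rho_f(t)\geq t-b$ and $\omega_f(t)\leq Dt+b$, and let $K=\lfloor6000D\rfloor+1$. If $\ord(X)>8K^2\ord(Y)$, divide the inequality of Theorem \ref{ThmIneq} by $r$ and let $r\to\infty$. This gives $1\leq6000D/K$, which is false. Hence $\ord(X)\leq8\cdot6001^2D^2\ord(Y)$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{ThmCompression}]
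Since $\ord(X)=\infty$, Theorem \ref{ThmIneq} applies with every $K$, by Lemma \ref{LemBS}. Let $r\geq1$. For (i), take $K=\lfloor r^{(p-1)/(p+1)}\rfloor$. Then $r/K\leq2r^{2/(p+1)}$ and $(Kr)^{1/p}\leq r^{2/(p+1)}$. For (ii), take $p=\infty$ and $K=\lfloor r\rfloor$.
\end{proof}

\begin{proof}[Proof of Corollary \ref{CorRigid}]
Let $f:X\to Y$ be the embedding. By Theorem \ref{ThmCompression}(ii), $X$ is quasi-reflexive. The rest follows from two known results: a quasi-reflexive asymptotic-$c_0$ space satisfies \eqref{EqLR} with $p=\infty$ \cite{BLMS21a}, and every infinite dimensional Banach space which satisfies \eqref{EqLR} with $p=\infty$ is asymptotic-$c_0$ (\cite{Fov21}, Section 4).

Indeed, let $C$ be the constant in \eqref{EqLR} for $Y$, and let $g:[\N]^k\to X$ be $1$-Lipschitz. Then $\Lip(f\circ g)\leq\omega_f(1)$, so some interlaced pair satisfies $\rho_f(\|g(\bar n)-g(\bar m)\|)\leq C\omega_f(1)$. This bounds $\|g(\bar n)-g(\bar m)\|$ independently of $k$ and $g$. By rescaling, $X$ satisfies \eqref{EqLR} with $p=\infty$.
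\end{proof}

For powers of a single space, the constant $C_0$ can be removed. The next corollary applies, for instance, to the James space.

\begin{cor}\label{CorPowers}
Let $Z$ be an AUSable space with $0<\ord(Z)<\infty$. If $\ell_2^d(Z)$ coarse Lipschitz embeds into $\ell_2^m(Z)$ with distortion at most $D$, then $D\geq\sqrt{d/m}$.
\end{cor}

\begin{proof}
Applying the embedding to $j$ blocks, we embed $\ell_2^{dj}(Z)$ into $\ell_2^{mj}(Z)$ with distortion at most $D$. By composition, $\ell_2^{d^k}(Z)$ embeds into the AUSable space $\ell_2^{m^k}(Z)$ with distortion at most $D^k$. Theorem \ref{ThmMain} gives $d^k\leq C_0D^{2k}m^k$. Take $k$-th roots and let $k\to\infty$.
\end{proof}

\section{Coarse Lipschitz embeddings and the Szlenk index}\label{SecSzlenk}

In this section, we prove Theorem \ref{ThmSzlenk}. Fix $p\in(1,\infty)$.

\subsection{Tree spaces}

A \emph{tree} is a nonempty set $T$ of finite sequences of natural numbers which is closed under initial segments. It is ordered by extension, denoted by $\preceq$, and it is \emph{well-founded} if it has no infinite chain. Let $X_T$ be the completion of $c_{00}(T)$ under the norm
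\[\|x\|=\sup\Big(\sum_{k}\Big(\sum_{t\in I_k}|x(t)|\Big)^p\Big)^{1/p}.\]
The supremum runs over finite families of chains $I_k\subset T$ such that nodes from different chains are incomparable. These are the spaces $X_{p,\ell_1,T}$ of \cite{Bra18}, Section 7. The unit vectors form a normalized $1$-unconditional basis, so we view the elements of $X_T$ as functions on $T$.

For each $n$ with $(n)\in T$, let $T_n=\{t\mid n^\frown t\in T\}$. For $x\in X_T$, let $x_n(t)=x(n^\frown t)$ and
\[\beta(x)=\sup_{t\in T}\sum_{s\preceq t}|x(s)|.\]
If one of the chains $I_k$ contains the root, then the others are empty. Otherwise, each chain lies above a single child of the root. Consequently,
\begin{equation}\label{EqRec}
\|x\|=\max\Big\{\beta(x),\Big(\sum_n\|x_n\|_{X_{T_n}}^p\Big)^{1/p}\Big\}.
\end{equation}
Since $\beta(x)\leq|x(\emptyset)|+\sup_n\|x_n\|$, the space $X_T$ is isomorphic to $\R\oplus(\oplus_nX_{T_n})_{\ell_p}$. By induction on the rank, $X_T$ is reflexive whenever $T$ is well-founded.

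The following lower estimate is of a standard kind (compare \cite{Fov23}, Section 4).

\begin{lemma}\label{LemSz}
For each countable ordinal $\alpha$, there is a well-founded tree $T$ with $\Sz(X_T)>\alpha$.
\end{lemma}

\begin{proof}
Build $T$ together with ordinal labels $o(t)$. The root has label $\alpha$. A node $t$ has infinitely many children of label $\gamma$ for each $\gamma<o(t)$, and no other children. Labels decrease along chains, so $T$ is well-founded.

Let $b_t=\sum_{s\preceq t}e_s^*\in B_{X_T^*}$. We claim that $b_t\in s_{1/2}^\gamma(B_{X_T^*})$ whenever $\gamma\leq o(t)$. We argue by induction on $\gamma$, and only the successor step needs a proof. If $\gamma+1\leq o(t)$, take distinct children $t_k$ of $t$ with label $\gamma$. The functionals $b_{t_k}$ lie in $s_{1/2}^\gamma(B_{X_T^*})$, and $b_{t_k}-b_t=e_{t_k}^*$ is normalized and weak$^*$ null. This proves the claim. In particular, $s_{1/2}^\alpha(B_{X_T^*})\neq\emptyset$.
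\end{proof}

\subsection{Embeddings into reflexive $p$-AUS spaces}

Let $\cC_p$ be the class of reflexive spaces with a finite or countable $1$-unconditional basis such that
\[\|y+z\|^p\leq\|y\|^p+\|z\|^p\quad\text{for all disjointly supported }y\text{ and }z.\]
This class is closed under finite $\ell_\infty$-sums. By the triangle inequality in $\ell_{q/p}$, it is also closed under countable $\ell_q$-sums for $q\in[p,\infty)$. If $Y\in\cC_p$ is infinite dimensional, then finitely supported approximations and tail subspaces give $\overline\rho_Y(t)\leq(1+t^p)^{1/p}-1\leq t^p/p$. So $Y$ is $p$-AUS.

\begin{thm}\label{ThmTree}
For every well-founded tree $T$, there are $Y\in\cC_p$ and $F:X_T\to Y$ such that
\[\tfrac13\|x-x'\|-1\leq\|F(x)-F(x')\|\leq273\|x-x'\|\quad\text{for all }x,x'\in X_T.\]
\end{thm}

The main point is to recover the term $\beta$ in \eqref{EqRec}. We use truncated distance functions, in the spirit of Aharoni's embedding into $c_0$ \cite{Aha74}. For each point, only boundedly many nodes of an antichain carry a nonzero function. This lets us replace the supremum over an antichain by an $\ell_q$-norm with $q$ large, a device also used in \cite{BG05}.

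\begin{lemma}\label{LemBranch}
Let $T$ be a well-founded tree and $\eps\in(0,1)$. There are $W\in\cC_p$ and $g:B_{X_T}\to W$ such that $g(0)=0$ and
\[\tfrac13\beta(x-x')-2\eps\leq\|g(x)-g(x')\|\leq2\|x-x'\|\quad\text{for all }x,x'\in B_{X_T}.\]
\end{lemma}

\begin{proof}
For $t\in T$, let $V_t$ be a finite $\eps$-net of the unit ball of the finite dimensional space $\ell_1(\{s\mid s\preceq t\})$. Choose $q\in[p,\infty)$ with $(2\eps^{-p})^{1/q}\leq2$. Let $W$ be the completion of the finitely supported families $w=(w_t)_{t\in T}$, with $w_t\in\ell_\infty(V_t)$, under the norm
\[\|w\|=\sup\Big\{\Big(\sum_{t\in H}\|w_t\|_\infty^q\Big)^{1/q}\ \Big|\ H\subset T\text{ is an antichain}\Big\}.\]
If $W_t$ is the subspace supported on $\{s\mid s\succeq t\}$, then, isometrically,
\[W_t=\ell_\infty(V_t)\oplus_\infty\Big(\bigoplus_{s\text{ child of }t}W_s\Big)_{\ell_q}.\]
By well-founded induction, $W=W_\emptyset\in\cC_p$.

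Let $m_t(x)$ be the norm of the restriction of $x$ to $\{s\mid s\succeq t\}$. For $x\in B_{X_T}$, $t\in T$ and $v\in V_t$, define
\[g(x)_t(v)=\min\Big\{\max\{m_t(x)-\eps,0\},\ \sum_{s\preceq t}|x(s)-v(s)|\Big\}.\]
Each of these functions of $x$ is $1$-Lipschitz and vanishes at $0$.

The family $g(x)$ is supported in $S(x)=\{t\mid m_t(x)>\eps\}$, and this set is closed under initial segments. For an antichain $H$, the definition of the norm gives $\sum_{t\in H}m_t(x)^p\leq\|x\|^p\leq1$, so $|H\cap S(x)|\leq\eps^{-p}$. In particular, $S(x)$ is finitely branching and well-founded. By K\"onig's lemma it is finite, and so $g(x)\in W$. Moreover, every antichain meets $S(x)\cup S(x')$ in at most $2\eps^{-p}$ nodes. The upper estimate follows from the choice of $q$.

For the lower estimate, fix $u\in T$ such that $r=\sum_{s\preceq u}|x(s)-x'(s)|>0$. Let $t$ be the last node $t\preceq u$ with
\[\max\{m_t(x),m_t(x')\}\geq r/3.\]
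The root has this property, because $r\leq\|x\|+\|x'\|$. If $t\neq u$ and $t'$ is the child of $t$ with $t'\preceq u$, then
\[\sum_{t'\preceq s\preceq u}|x(s)-x'(s)|\leq m_{t'}(x)+m_{t'}(x')<2r/3.\]
So, in all cases, $\sum_{s\preceq t}|x(s)-x'(s)|\geq r/3$. By symmetry, assume that $m_t(x)\geq r/3$. Choose $v\in V_t$ with $\sum_{s\preceq t}|x'(s)-v(s)|\leq\eps$. Then $g(x')_t(v)\leq\eps$ and $g(x)_t(v)\geq r/3-\eps$. Hence $\|g(x)-g(x')\|\geq r/3-2\eps$, and it remains to take the supremum over $u$.
\end{proof}

Since \eqref{EqRec} is a maximum, Lemma \ref{LemBranch} can be applied at all the nodes of the tree without any loss in the constants.

\begin{prop}\label{PropBall}
Let $T$ be a well-founded tree and $\eps>0$. There are $Y\in\cC_p$ and $f:B_{X_T}\to Y$ such that $f(0)=0$ and
\[\tfrac13\|x-x'\|-\eps\leq\|f(x)-f(x')\|\leq2\|x-x'\|\quad\text{for all }x,x'\in B_{X_T}.\]
\end{prop}

\begin{proof}
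We use induction on the rank of $T$, and we may assume that $\eps<1$. If $T=\{\emptyset\}$, then $X_T=\R$ and the inclusion works. Otherwise, choose $\eps_n>0$ with $\sum_n\eps_n\leq\eps$, and let $f_n:B_{X_{T_n}}\to Y_n$ be given by the induction hypothesis for $\eps_n$. Let $g:B_{X_T}\to W$ be given by Lemma \ref{LemBranch} for $\eps/2$. Set
\[Y=W\oplus_\infty(\oplus_nY_n)_{\ell_p}\in\cC_p\quad\text{and}\quad f(x)=\big(g(x),(f_n(x_n))_n\big).\]
Since each $f_n$ is $2$-Lipschitz and vanishes at $0$, \eqref{EqRec} shows that $f$ is well defined and $2$-Lipschitz. By the triangle inequality in $\ell_p$,
\[\Big(\sum_n\|f_n(x_n)-f_n(x_n')\|^p\Big)^{1/p}\geq\frac13\Big(\sum_n\|x_n-x_n'\|^p\Big)^{1/p}-\eps.\]
Also, $\|g(x)-g(x')\|\geq\frac13\beta(x-x')-\eps$. The lower estimate now follows from \eqref{EqRec}.
\end{proof}

We pass from balls to the whole space by gluing along annuli, a well-known technique (see, e.g., \cite{Bau07}).

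\begin{proof}[Proof of Theorem \ref{ThmTree}]
Rescaling the maps of Proposition \ref{PropBall}, we get, for each $k\in\Z$, a space $Y_k\in\cC_p$ and a map $f_k:2^kB_{X_T}\to Y_k$ with $f_k(0)=0$ and
\[\tfrac13\|x-x'\|-1\leq\|f_k(x)-f_k(x')\|\leq2\|x-x'\|.\]
Let $\chi:[0,\infty)\to[0,1]$ be a $16$-Lipschitz function which equals $1$ on $[1/8,1/2]$ and vanishes outside $(1/16,1)$. Put $F_k(x)=\chi(2^{-k}\|x\|)f_k(x)$ if $\|x\|\leq2^k$, and $F_k(x)=0$ otherwise. Since $\|f_k\|\leq2^{k+1}$ on its domain, $F_k$ is $34$-Lipschitz. Define
\[F(x)=\big(\|x\|,(F_k(x))_{k\in\Z}\big)\in Y=\R\oplus_p(\oplus_kY_k)_{\ell_p}\in\cC_p.\]
For each $x$, at most four of the vectors $F_k(x)$ are nonzero. Hence $\Lip(F)\leq1+8\cdot34=273$.

Let $x\neq0$ and $\|x'\|\leq\|x\|$. If $\|x'\|\leq\|x\|/2$, then
\[\|F(x)-F(x')\|\geq\|x\|-\|x'\|\geq\tfrac13(\|x\|+\|x'\|)\geq\tfrac13\|x-x'\|.\]
Otherwise, choose $k$ with $2^{-k}\|x\|\in(1/4,1/2]$. Then $F_k$ agrees with $f_k$ at both $x$ and $x'$, and the lower estimate for $f_k$ applies.
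\end{proof}

\begin{proof}[Proof of Theorem \ref{ThmSzlenk}]
Take $T$ from Lemma \ref{LemSz}, let $X=X_T$, and take $Y$ from Theorem \ref{ThmTree}. If $\alpha\geq\omega$, then $\Sz(X)>\omega$, so $X$ is not AUSable.
\end{proof}

In particular, weak sequential continuity cannot be omitted from Theorem 1.4 of \cite{Bra18}, even when both spaces are separable and reflexive.

\section{Open problems}\label{SecProblems}

A linear embedding cannot decrease the order of quasi-reflexivity. We do not know whether the factor $C_0D^2$ in Theorem \ref{ThmMain} is needed.

\begin{problem}
Suppose that $X$ coarse Lipschitz embeds into a quasi-reflexive AUS space $Y$. Is $\ord(X)\leq\ord(Y)$? In particular, does $J_2\oplus J_2$ coarse Lipschitz embed into $J_2$?
\end{problem}

The exponent in Theorem \ref{ThmCompression}(i) comes from balancing the two terms in Theorem \ref{ThmIneq}, and we have no matching example.

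\begin{problem}
Can $2/(p+1)$ be replaced by $1/p$ in Theorem \ref{ThmCompression}(i)?
\end{problem}

Finally, Theorem \ref{ThmSzlenk} shows that the class in the next question is not described by any countable bound on the Szlenk index.

\begin{problem}
Is there a linear characterization of the separable Banach spaces which coarse Lipschitz embed into a reflexive $p$-AUS space?
\end{problem}

\end{document}
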